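# The Entanglement Distillable from Random Tensor Networks by Local Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random tensor networks are a standard model of holographic entanglement. Their entropies are given by minimal cuts, but entropies do not determine how many EPR pairs two boundary regions can extract. Mori and Yoshida proposed that, under local operations, the answer is the overlap of the two minimal cuts. This was known for a single random tensor. In this paper, we prove it for every network, with a sharp fidelity bound that tolerates limited classical communication. We also prove the converse of entanglement wedge reconstruction for these networks. We then give partial results for unlimited one-way communication and for the entanglement cost.

## 1 Introduction

A random tensor network is a quantum state obtained by contracting independent random tensors along the edges of a graph [CNZ10, HNQ+16]. At large bond dimension, the entropy of a boundary region is given by a minimal cut, in agreement with the Ryu–Takayanagi formula [RT06]. In particular, two regions $A$ and $B$ can have large mutual information even when their minimal cuts are far apart.

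The nature of this correlation is only partly understood. Cui et al. [CHH+20] conjectured that holographic states consist mostly of bipartite entanglement, as random stabilizer networks do [NW20]. Reflected entropy shows that this fails in general [AR20, AFLR24], but it does not determine how much bipartite entanglement remains.

Mori and Yoshida [MY26] proposed an answer: the number of EPR pairs that $A$ and $B$ can distill by local operations is, to leading order, the size of the *overlap* of their minimal cuts. Separated cuts should therefore give nothing, however large the mutual information is. They also predicted a converse to entanglement wedge reconstruction: a bulk unitary outside the wedge of $A$ cannot be implemented on $A$.

They observed that the Petz map attains the overlap. Their general upper bound, which uses wedge cross sections, can be large when the overlap is empty (see Example 1.12). Li, Mori and Yoshida [LMY25] proved both predictions for a single Haar random tensor, using a union bound over local operations. That argument does not extend to general networks, where a local operation can have far more parameters than all of the tensors together.

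In this paper, we prove both predictions for random tensor networks on arbitrary graphs. In place of the union bound, we estimate the norm of one random matrix by the trace power method. We then apply the same method to two copies of the state, which gives bounds on one-way distillation and on the entanglement cost.

### 1.1 Definitions

#### 1.1.1 Random tensor networks

**Definition 1.1** (Networks). A *network* is a finite loopless multigraph $G=(V,E)$ with three distinguished vertices $A,B,C$, called *terminals*, such that every component contains a terminal. The other vertices form the *bulk* $V_0$. For a terminal $t$, the space $\mathcal H_t$ has one tensor factor $\mathbb C^N$ for each edge at $t$. For $i\in[N]^E$, we write $i_v$ for the restriction of $i$ to the edges at $v$.

**Definition 1.2** (Random tensor network states). For $v\in V_0$, let $T_v$ be a tensor with one index in $[N]$ for each edge at $v$. All entries of all tensors are independent standard complex Gaussians. Set
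$$
|\Psi\rangle=N^{-|E|/2}\sum_{i\in[N]^E}\ \prod_{v\in V_0}T_v(i_v)\ |i_A\rangle|i_B\rangle|i_C\rangle .
$$
We write $\tilde\rho=\operatorname{tr}_C|\Psi\rangle\langle\Psi|$ and $\rho=\tilde\rho/\operatorname{tr}\tilde\rho$. Other marginals carry subscripts, and a tilde always means that we have not normalized.

**Remark 1.3.** A normalized Gaussian tensor is Haar random, so this is the model of [HNQ+16]. Parallel edges allow unequal bond dimensions. Throughout, $G$ is fixed and $N\to\infty$. "With high probability" means with probability tending to $1$, and $o(1)$ terms are uniform over all protocols and operators. Logarithms are base $2$, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

#### 1.1.2 Minimal cuts

Let $\partial Z$ be the set of edges with exactly one end in $Z$. For disjoint sets $Z,Z'$, let $e(Z,Z')$ be the number of edges between them.

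**Definition 1.4** (Wedges). A *region* of a terminal $t$ is a set of vertices containing $t$ and no other terminal. Let $s_t$ be the minimum of $|\partial Z|$ over these regions, and call the minimizers *minimal*. The *wedge* $X_t$ is the union of all minimal regions of $t$. It is itself minimal, by submodularity of the cut function. We call $t$ *nondegenerate* if it has only one minimal region.

**Definition 1.5** (Overlap, gap and triway cut).

1. The *overlap* is $\omega=\frac12\big(s_A+s_B-|\partial(X_A\cup X_B)|\big)$.
2. The *gap* $\Delta\ge1$ is the minimum of $|\partial Z|-s_t$ over $t\in\{A,B\}$ and regions $Z\not\subseteq X_t$ of $t$. If there is no such region, we set $\Delta=1$.
3. A *triway cut* is a partition of $V$ into regions of $A$, $B$ and $C$. We write $\tau$ for the minimum number of edges between different parts of a triway cut.

When $A$ and $B$ are nondegenerate, $\omega=|\partial X_A\cap\partial X_B|$ by Lemma 2.1. This is the quantity proposed in [MY26].

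#### 1.1.3 Distillation

Let $|\Phi_D\rangle=D^{-1/2}\sum_{j=1}^D|jj\rangle$. The *fidelity* of a protocol with output $\eta$ is $\langle\Phi_D|\eta|\Phi_D\rangle$.

**Definition 1.6.** Let $F_c(D)$ be the best fidelity obtainable from $\rho$ by local operations and classical communication with at most $2^c$ possible transcripts. The protocol may depend on the tensors, use shared randomness, and have any number of rounds. The case $c=0$ is that of local operations.

The *entanglement of formation* $E_F$ is the least average entanglement entropy of a pure-state decomposition. The *entanglement cost* is $E_C(\rho)=\lim_r E_F(\rho^{\otimes r})/r$ [HHT01].

### 1.2 Our results

**Theorem 1.7.** *For every network and every $\varepsilon>0$, with high probability, for all $D$ and $c$,*
$$
F_c(D)\le(1+o(1))\frac{N^{\omega}}{D}+2^{c/2}N^{-\Delta/2+\varepsilon}.
$$
*If $A$ and $B$ are nondegenerate, then with high probability $F_0(D)=N^\omega/D+o(1)$ for all $D\ge N^\omega$.*

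So when the minimal cuts are unique, local operations distill $\omega\log N$ EPR pairs with vanishing error. Asking for one more pair lowers the best fidelity to $\frac12+o(1)$. For any fixed $\delta>0$, this remains true with $(\Delta-\delta)\log N$ bits of communication.

When the cuts are separated, additional copies of the state do not help.

**Theorem 1.8.** *Suppose that $A$ and $B$ are nondegenerate and $\omega=0$, and let $\varepsilon>0$. With high probability, for all $r$ and $D$, local operations on $\rho^{\otimes r}$ achieve fidelity at most $1/D+N^{-\Delta/2+\varepsilon}$.*

To view a network as a holographic code, regard the edges at $B$ as logical legs and $A,C$ as complementary boundary regions. Define $J:\mathcal H_B\to\mathcal H_A\otimes\mathcal H_C$ by $|\Psi\rangle=(J\otimes I)|\Phi_{\dim\mathcal H_B}\rangle$. We assume that $X_B=\{B\}$, which makes $J$ an approximate isometry (Lemma 2.4).

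A logical leg is *inside the wedge* if its other end lies in $X_A$. For an operator $O$ on $\mathcal H_B$, let $O_{\rm in}$ be its orthogonal projection onto the operators that act only on these legs. We measure errors on the maximally mixed input, using $\|\cdot\|_{\rm av}=N^{-s_B/2}\|\cdot\|_2$.

**Theorem 1.9.** *Suppose that $X_B=\{B\}$. With high probability, for every $O$ with $\|O\|\le1$,*
$$
\min_{P\text{ on }\mathcal H_A,\ \|P\|\le1}\ \|(P\otimes I_C)J-JO\|_{\rm av}\ \ge\ \|O-O_{\rm in}\|_{\rm av}-o(1).
$$
*If $A$ is nondegenerate, then equality holds up to $o(1)$.*

Mori and Yoshida also proposed cross-section formulas for one-way distillation and for $E_F$. We do not settle those two proposals in general. We prove the following bounds, which hold for any number of copies.

**Theorem 1.10.** *For every network and every $\varepsilon>0$, with high probability the following hold for all $r$.*

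1. *$E_F(\rho^{\otimes r})\ge r(\tau-s_C-\varepsilon)\log N$.*
2. *If a protocol with unlimited one-way classical communication turns $\rho^{\otimes r}$ into $\Phi_D$ with fidelity $F$, then*
$$(2F-1)\log D\le r(s_A+s_B-\tau+\varepsilon)\log N+1.$$

Put $g=\tau-\frac12(s_A+s_B+s_C)$, which is positive unless $V$ can be partitioned into three minimal regions. In units of $\log N$, half the mutual information is $\frac12(s_A+s_B-s_C)$ to leading order. The cost is then at least $g$ above this value, and the one-way rate is at least $g$ below it.

**Corollary 1.11.** *Suppose that $C$ is nondegenerate and that $X_C$ is a part of some minimum triway cut. Let $E_W$ be the size of a minimum $A$–$B$ cut in $G-X_C$. For every $\varepsilon>0$, with high probability both $E_F(\rho)$ and $E_C(\rho)$ are within $\varepsilon\log N$ of $E_W\log N$.*

**Example 1.12.** Take two bulk vertices $u,v$ joined by $5$ edges. Add $6$ edges from $A$ to $u$, $6$ from $B$ to $v$, and $2$ from $C$ to each of $u$ and $v$. Then $s_A=s_B=6$, $s_C=4$, $\omega=0$ and $\tau=9$. In units of $\log N$:

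- The cost is $5$, and half the mutual information is $4$.
- The one-way rate is at most $3$. The value proposed in [MY26] is $2$.
- Local operations distill $0$. The upper bound of [MY26] for this quantity is $2$.

### 1.3 Proof overview and paper outline

We compare $\tilde\rho$ with its average $\tilde\sigma$ over the tensors outside the two wedges. The operator $\tilde\sigma$ has Schmidt number at most $N^\omega$, but it may be far from $\tilde\rho$ in trace norm. We show that local observers cannot tell the two apart. Indeed, the projection onto $\Phi_D$ is an average of product operators, and all product operators are controlled at once by the largest singular value of a rearrangement of $\tilde\rho-\tilde\sigma$.

In Section 2, we reduce Theorem 1.7 to two norm bounds and expand the relevant matrices in Wick products. In Section 3, we prove the norm bounds by the trace power method. In Section 4, we deduce Theorems 1.8 and 1.9. In Section 5, we analyze two copies of the state and prove Theorem 1.10 and Corollary 1.11.

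## 2 Techniques

### 2.1 Factoring the state through the wedges

Put $X=X_A$ and $Y=X_B\setminus X_A$. For disjoint sets $Z,Z'$ we have
$$
|\partial Z|+|\partial Z'|=|\partial(Z\cup Z')|+2e(Z,Z').\tag{2.1}
$$

**Lemma 2.1.** *$Y$ is a minimal region of $B$, and $e(X,Y)=\omega$.*

*Proof.* Checking each edge gives
$$|\partial(X_A\setminus X_B)|+|\partial(X_B\setminus X_A)|\le|\partial X_A|+|\partial X_B|=s_A+s_B.$$
The two sets on the left are regions of $A$ and $B$, so both are minimal. Now apply (2.1) to $X$ and $Y$. ∎

For a region $Z$ of $t$, let $E(Z)$ be the set of edges inside $Z$, and define
$$
W_Z=N^{-|E(Z)|/2}\sum_{i\in[N]^{E(Z)\cup\partial Z}}\ \prod_{v\in Z\cap V_0}T_v(i_v)\ |i_t\rangle\langle i_{\partial Z}| .
$$
Since $\Psi$ factors through $W_{X_t}$, the marginal $\rho_t$ has rank at most $N^{s_t}$. Moreover,
$$
|\Psi\rangle=(W_X\otimes W_Y\otimes I_C)\big(|\Phi_{N^\omega}\rangle\otimes|\Psi'\rangle\big).\tag{2.2}
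$$
Here $\Psi'$ is the state of the network obtained by contracting $X$ to $A$, contracting $Y$ to $B$, and deleting all edges inside $X\cup Y$.

That network has no $A$–$B$ edge, so the expectation of $\operatorname{tr}_C|\Psi'\rangle\langle\Psi'|$ is the maximally mixed state $\eta_0$. Averaging $\tilde\rho$ over the tensors outside $X\cup Y$ therefore gives
$$
\tilde\sigma=(W_X\otimes W_Y)\big(|\Phi_{N^\omega}\rangle\langle\Phi_{N^\omega}|\otimes\eta_0\big)(W_X\otimes W_Y)^*.\tag{2.3}
$$
In particular, $\tilde\sigma$ is a sum of operators $|\phi\rangle\langle\phi|$ in which $\phi$ has Schmidt rank at most $N^\omega$.

Let $\Pi_A$ and $\Pi_B$ project onto the ranges of $W_X$ and $W_Y$. Their ranks are at most $N^{s_A}$ and $N^{s_B}$. Both $\tilde\rho$ and $\tilde\sigma$ are supported on the range of $\Pi_A\otimes\Pi_B$.

**Lemma 2.2.** *With high probability, $\operatorname{tr}\tilde\rho=1+o(1)$ and $\operatorname{tr}\tilde\sigma=1+o(1)$.*

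*Proof.* Wick's formula gives $\mathbb E\|\Psi\|^2=1$ and $\mathbb E\|\Psi\|^4=\sum_{Z\subseteq V_0}N^{-|\partial Z|}$. Every nonempty $Z\subseteq V_0$ has a boundary edge, so $\operatorname{tr}\tilde\rho$ has variance $O(1/N)$. Its conditional expectation $\operatorname{tr}\tilde\sigma$ has no larger variance. ∎

### 2.2 Proving Theorem 1.7 from two norm bounds

The following two estimates are proved in Section 3. The first is the main technical result of the paper.

**Theorem 2.3.** *For every $\varepsilon>0$, with high probability, all operators $P$ on $\mathcal H_A$ and $Q$ on $\mathcal H_B$ satisfy*
$$
\big|\operatorname{tr}\big((\tilde\rho-\tilde\sigma)(P\otimes Q)\big)\big|\le N^{-(s_A+s_B+\Delta)/2+\varepsilon}\,\|\Pi_AP\Pi_A\|_2\,\|\Pi_BQ\Pi_B\|_2 .
$$

The second is the known flatness of the spectrum at a unique minimal cut (see, for example, [RE26, Appendix A]). We include a proof for completeness.

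**Lemma 2.4.** *If $X_t=\{t\}$, then with high probability $\|N^{s_t}\tilde\rho_t-I\|=o(1)$.*

**Corollary 2.5.** *If $t$ is nondegenerate, then with high probability $\|W_{X_t}^*W_{X_t}-I\|=o(1)$.*

*Proof.* Contract $V\setminus X_t$ to one terminal $t'$, delete the loops, and add an isolated third terminal. Since $t$ is nondegenerate, $\{t'\}$ is the only minimal region of $t'$. The marginal on $t'$ is $N^{-s_t}(W_{X_t}^*W_{X_t})^T$, so Lemma 2.4 applies. ∎

*Proof of Theorem 1.7.* Fidelity is linear in the protocol, so we may fix the shared randomness. The protocol is then a channel
$$\Lambda=\sum_x\mathcal A_x\otimes\mathcal B_x,$$
where $x$ ranges over at most $2^c$ transcripts and the maps $\mathcal A_x,\mathcal B_x$ are completely positive and trace non-increasing.

Product Kraus operators do not increase Schmidt rank. By Cauchy–Schwarz, a unit vector of Schmidt rank $k$ has fidelity at most $k/D$. Hence
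$$
\langle\Phi_D|\Lambda(\tilde\sigma)|\Phi_D\rangle\le\frac{N^\omega}{D}\operatorname{tr}\tilde\sigma.\tag{2.4}
$$

We have $|\Phi_D\rangle\langle\Phi_D|=D^{-2}\sum_\Theta\Theta\otimes\bar\Theta$, where $\Theta$ runs over the $D^2$ Weyl unitaries. Therefore
$$
\langle\Phi_D|\Lambda(\tilde\rho-\tilde\sigma)|\Phi_D\rangle=D^{-2}\sum_\Theta\sum_x\operatorname{tr}\Big((\tilde\rho-\tilde\sigma)\big(\mathcal A_x^*(\Theta)\otimes\mathcal B_x^*(\bar\Theta)\big)\Big).\tag{2.5}
$$

Put $a_x=\operatorname{tr}(\Pi_A\mathcal A_x^*(I))$ and $b_x=\operatorname{tr}(\Pi_B\mathcal B_x^*(I))$. The Kadison–Schwarz inequality gives $\mathcal A_x^*(\Theta)^*\mathcal A_x^*(\Theta)\preceq\mathcal A_x^*(I)$, and likewise for $\mathcal B_x^*$. Thus
$$\|\Pi_A\mathcal A_x^*(\Theta)\Pi_A\|_2^2\le a_x,\qquad \|\Pi_B\mathcal B_x^*(\bar\Theta)\Pi_B\|_2^2\le b_x.$$
Since $\Lambda$ preserves the trace, $\sum_xa_xb_x=\operatorname{tr}(\Pi_A\otimes\Pi_B)\le N^{s_A+s_B}$. By Theorem 2.3 and Cauchy–Schwarz, the absolute value of (2.5) is at most
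$$
N^{-(s_A+s_B+\Delta)/2+\varepsilon/2}\sum_x\sqrt{a_xb_x}\ \le\ 2^{c/2}N^{-\Delta/2+\varepsilon/2}.
$$
Adding (2.4) and normalizing with Lemma 2.2 proves the upper bound.

Now suppose that $A$ and $B$ are nondegenerate, so that $Y=X_B$. Take polar decompositions $W_X=\widehat W_X|W_X|$ and $W_Y=\widehat W_Y|W_Y|$. By Corollary 2.5, $\widehat W_X$ and $\widehat W_Y$ are isometries, and $|W_X|\otimes|W_Y|$ is within $o(1)$ of $I$ in operator norm.

Each party undoes its isometry. By (2.2), the resulting normalized state is within $o(1)$ of $\Phi_{N^\omega}\otimes\Psi'/\|\Psi'\|$. Discarding the second factor and embedding $\mathbb C^{N^\omega}$ in $\mathbb C^D$ gives fidelity at least $N^\omega/D-o(1)$. This matches the upper bound with $c=0$ and $\varepsilon=1/4$. ∎

### 2.3 Expanding matrices using patterns

All of the matrices that we need are rearrangements of partial traces of $|\Psi\rangle\langle\Psi|^{\otimes m}$, with $m=1$ or $m=2$. We treat them together.

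**Definition 2.6** (Patterns). The *slots* are $1,\dots,m,\bar1,\dots,\bar m$. A *matching* is a set of disjoint pairs, each consisting of an unbarred and a barred slot. A *pattern* is a matching together with a coloring of each unmatched slot as *row* or *column*.

The tensor $\Psi^{\otimes m}\otimes\bar\Psi^{\otimes m}$ has an index $i_t^\alpha$ for each terminal $t$ and slot $\alpha$. A pattern at each terminal determines a matrix $M$: we contract the matched indices and assign the others to rows or columns according to their colors.

Write $T_v^\alpha=T_v$ for unbarred $\alpha$ and $T_v^\alpha=\bar T_v$ for barred $\alpha$. Each entry of $M$ is $N^{-m|E|}$ times a sum of monomials $\prod_{v\in V_0}\prod_\alpha T_v^\alpha(i_v^\alpha)$.

We use two standard facts about Wick products of centered jointly Gaussian variables [Jan97, Chapter 3]. Both are multilinear, so they apply to complex Gaussians.

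- **(W1)** A monomial is the sum, over all partial pairings of its factors, of the product of $\mathbb E[\xi\xi']$ over the pairs $\{\xi,\xi'\}$ times the Wick product of the unpaired factors.
- **(W2)** The expectation of a product of Wick products is the sum of $\prod\mathbb E[\xi\xi']$ over the complete pairings in which no pair lies inside a single Wick product.

In our setting, $\mathbb E[T_v^\alpha(i)T_{w}^{\beta}(j)]=1$ if $v=w$, $i=j$, and exactly one of $\alpha,\beta$ is barred. Otherwise it is $0$. So (W1) gives
$$
M=\sum_\pi M_\pi,
$$
where $\pi$ assigns a matching $\pi_v$ to each bulk vertex. In $M_\pi$, the indices of matched slots are set equal and the remaining tensor entries form a Wick product. The number of terms does not depend on $N$. We also write $\pi_t$ for the given matching at a terminal $t$.

**Definition 2.7** (Cost). For an edge $uv$, superimpose $\pi_u$ and $\pi_v$ on the set of slots. The components are alternating cycles and paths. A pair common to both matchings counts as a cycle, and an isolated slot counts as a path.

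Each path has two *ends*. An end is a pair $(w,\alpha)$ with $w\in\{u,v\}$ and $\alpha$ unmatched at $w$. Put
$$
d(\pi_u,\pi_v)=m-\#\text{cycles}-\tfrac12\#\text{paths}=\tfrac12\big(|\pi_u|+|\pi_v|\big)-\#\text{cycles}.
$$
Once the unmatched slots at bulk vertices are also colored, we call a path *split* if its ends have different colors. Define
$$
\operatorname{cost}(\pi)=\sum_{uv\in E}d(\pi_u,\pi_v)+\frac{\kappa}{2},
$$
where $\kappa$ is the minimum, over these colorings, of the total number of split paths on all edges.

## 3 Bounding the norms of the matrices $M_\pi$

### 3.1 The trace power estimate

**Theorem 3.1.** *For every $\pi$ and every $\varepsilon>0$, with high probability $\|M_\pi\|\le N^{-\operatorname{cost}(\pi)+\varepsilon}$.*

**Remark 3.2.** Min-cut estimates for Gaussian tensor networks appear in [Has17, XFQT26]. We need a version in which a tensor and its conjugate may both occur. The count of first and last appearances below is the separator argument for graph matrices of Ahn, Medarametla and Potechin [AMP20], in the form used by Cai and Potechin [CP20, Appendix A].

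*Proof.* Form a multigraph $H$ whose vertices are the pairs $(v,\alpha)$ with $v\in V$ and $\alpha$ unmatched at $v$. Its edges are the paths of Definition 2.7, taken over all edges of $G$. Thus $(v,\alpha)$ meets exactly one edge of $H$ for each edge of $G$ at $v$. Let $q$ be the number of edges of $H$, and let $\ell$ be the total number of cycles in Definition 2.7.

The matchings force the index in $[N]$ to be constant along each path and each cycle. The index of a cycle appears nowhere else, so it contributes a factor $N$. Hence
$$M_\pi=N^{-m|E|+\ell}L,$$
where $L$ is a sum over labelings of the edges of $H$ by $[N]$. A labeling contributes the Wick product of the tensor entries at the bulk vertices, in the row and column specified at the terminal vertices. Since
$$\operatorname{cost}(\pi)=m|E|-\ell-\frac{q-\kappa}{2},$$
it suffices to show that $\|L\|\le N^{(q-\kappa)/2+\varepsilon}$.

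Expand $\operatorname{tr}((LL^*)^k)$ using copies $H_1,\dots,H_{2k}$ of $H$, arranged cyclically. The trace pairs the row vertices of each copy with those of one neighboring copy, and the column vertices with those of the other. By (W2), the expectation is a sum over $O_k(1)$ pairings of the bulk vertices. In each of them, a vertex $(v,\alpha)$ is paired with a vertex $(v,\beta)$ of a *different* copy.

Fix such a pairing. Every vertex now has a partner in another copy, and corresponding edges at partnered vertices must have equal labels. These constraints divide the edges of all copies into classes, and the pairing contributes $N^{\#\text{classes}}$. Every class meets at least two copies. So, in the order $H_1,\dots,H_{2k}$, it has a first copy and a different last copy.

Let $1<j<2k$. Call a vertex of $H_j$ *early* or *late* according to whether its partner lies in an earlier or a later copy. The row vertices are all of one kind, and the column vertices are all of the other. By the definition of $\kappa$, at least $\kappa$ edges of $H_j$ join an early vertex to a late vertex. The class of such an edge neither begins nor ends at $H_j$. Therefore at most $q-\kappa$ classes begin or end at $H_j$.

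For $j=1$ and $j=2k$ we use the trivial bound $q$. Each class is counted exactly twice, so
$$
\#\text{classes}\le\tfrac12\big(2q+(2k-2)(q-\kappa)\big)=k(q-\kappa)+\kappa .
$$
Thus $\mathbb E\|L\|^{2k}=O_k(N^{k(q-\kappa)+\kappa})$. By Markov's inequality, the required bound fails with probability $O_k(N^{\kappa-2k\varepsilon})$. This tends to $0$ for a large fixed $k$. ∎

### 3.2 The marginal on one terminal

**Lemma 3.3.** *Suppose that all slots at $t$ are unmatched, with unbarred slots colored row and barred slots colored column. Suppose that all slots at the other two terminals are matched. Then $\kappa\ge ms_t$ for every $\pi$.*

*Proof.* Fix a coloring. Let $h(v)$ be the number of unbarred row slots at $v$ minus the number of barred row slots at $v$. Then $h(t)=m$, and $h$ vanishes at the other terminals.

Consider an edge $uv$. Give an end $(u,\alpha)$ the sign $+$ if $\alpha$ is unbarred and $-$ otherwise, and use the opposite convention at $v$. Then $h(u)-h(v)$ is the sum of the signs of the ends colored row.

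A path with both ends at the same vertex uses an odd number of pairs, so exactly one of its end slots is barred. A path with ends at different vertices uses an even number of pairs, so its end slots are of the same kind. In both cases the two ends have opposite signs. Hence a split path contributes $\pm1$ to $h(u)-h(v)$, and any other path contributes $0$.

The number of split paths is therefore at least $\sum_{uv\in E}|h(u)-h(v)|$. For $j=1,\dots,m$, the set $\{v:h(v)\ge j\}$ is a region of $t$, so this sum is at least $ms_t$. ∎

When $m=1$, a term $\pi$ is determined by the set $U\subseteq V$ of vertices whose matching is empty. In this case
$$
\sum_{uv\in E}d(\pi_u,\pi_v)=\tfrac12|\partial U|.\tag{3.1}
$$

*Proof of Lemma 2.4.* The patterns of Lemma 3.3 with $m=1$ give $M=\tilde\rho_t$, and $U$ ranges over the regions of $t$. The term $U=\{t\}$ is $\mathbb E\tilde\rho_t=N^{-s_t}I$. Every other term has $|\partial U|\ge s_t+1$, so its cost is at least $s_t+\frac12$. Now apply Theorem 3.1 with $\varepsilon=1/4$. ∎

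### 3.3 Proof of Theorem 2.3

Take $m=1$. Color both slots of $A$ row, color both slots of $B$ column, and match the slots of $C$. The resulting matrix is the realignment
$$R_{(a,a'),(b,b')}=\langle ab|\tilde\rho|a'b'\rangle.$$
Write its expansion as $R=\sum_UR_U$, where $U$ contains $A$ and $B$ but not $C$. The trace moments of $R$ itself are computed in [AFLR24]. Here we subtract its leading terms and bound the rest.

The Wick product in $R_U$ is
$$\prod_{v\in U\cap V_0}\Big(T_v(i_v^1)\bar T_v(i_v^{\bar1})-\mathbf 1[i_v^1=i_v^{\bar1}]\Big).$$
Averaging over the tensors outside $X\cup Y=X_A\cup X_B$ leaves $R_U$ unchanged if $U\subseteq X_A\cup X_B$, and gives $0$ otherwise. So the realignment of $\tilde\rho-\tilde\sigma$ is
$$R'=\sum_{U\not\subseteq X_A\cup X_B}R_U.$$

Fix such a $U$ and a coloring. For $\alpha\in\{1,\bar1\}$, the colors of slot $\alpha$ divide $U$ into a region $Z_\alpha$ of $A$ and a region $Z'_\alpha$ of $B$. Each edge between these regions carries a split path in slot $\alpha$. By (3.1) and (2.1), the cost of this coloring is at least
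$$
\tfrac12|\partial U|+\tfrac12\sum_{\alpha}e(Z_\alpha,Z'_\alpha)=\tfrac14\sum_{\alpha}\big(|\partial Z_\alpha|+|\partial Z'_\alpha|\big).
$$
For each $\alpha$, either $Z_\alpha\not\subseteq X_A$ or $Z'_\alpha\not\subseteq X_B$. Hence $|\partial Z_\alpha|+|\partial Z'_\alpha|\ge s_A+s_B+\Delta$.

By Theorem 3.1 and the triangle inequality, with high probability
$$\|R'\|\le N^{-(s_A+s_B+\Delta)/2+\varepsilon}.$$
The quantity $\operatorname{tr}((\tilde\rho-\tilde\sigma)(P\otimes Q))$ is the bilinear form of $R'$ applied to the entries of $P^T$ and $Q^T$. It does not change when $P$ and $Q$ are replaced by $\Pi_AP\Pi_A$ and $\Pi_BQ\Pi_B$. This proves the theorem. ∎

## 4 Many copies and operator reconstruction

### 4.1 Proof of Theorem 1.8

Beigi [Bei13] defines the *maximal correlation* $\mu(\rho)$ as the maximum of $|\operatorname{tr}(\rho(P\otimes Q^*))|$ subject to
$$
\operatorname{tr}(\rho_AP)=\operatorname{tr}(\rho_BQ)=0,\qquad\operatorname{tr}(\rho_APP^*)=\operatorname{tr}(\rho_BQQ^*)=1.
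$$
He proves that $\mu(\rho^{\otimes r})=\mu(\rho)$ for every $r$. We first bound $\mu(\rho)$.

Since $\omega=0$, equation (2.3) reads $\tilde\sigma=\sigma_A\otimes\sigma_B$, where $\sigma_A=N^{-s_A}W_XW_X^*$ and $\sigma_B=N^{-s_B}W_YW_Y^*$. In the network of $\Psi'$, the only minimal region of $A$ is $\{A\}$. Lemma 2.4 and Corollary 2.5 therefore show that both $\rho_A$ and $\sigma_A$ lie between $(1-o(1))N^{-s_A}\Pi_A$ and $(1+o(1))N^{-s_A}\Pi_A$. The same holds for $B$.

Let $P,Q$ satisfy the constraints above. Then $\|\Pi_AP\Pi_A\|_2^2\le(1+o(1))N^{s_A}$, and similarly for $Q$. Put $\delta=N^{-\Delta/2+\varepsilon/2}$. Applying Theorem 2.3 to $P\otimes Q^*$ and to $P\otimes I$ gives
$$
\big|\operatorname{tr}(\tilde\rho(P\otimes Q^*))-\operatorname{tr}(\sigma_AP)\operatorname{tr}(\sigma_BQ^*)\big|\le2\delta,\qquad|\operatorname{tr}(\sigma_AP)|\le2\delta .
$$
Also $|\operatorname{tr}(\sigma_BQ^*)|\le1+o(1)$ by Cauchy–Schwarz. Hence $\mu(\rho^{\otimes r})=\mu(\rho)\le5\delta$.

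An operator of norm at most $1$ has variance at most $1$. So for all such $P,Q$ acting on $r$ copies,
$$
\big|\operatorname{tr}\big((\rho^{\otimes r}-\rho_A^{\otimes r}\otimes\rho_B^{\otimes r})(P\otimes Q)\big)\big|\le5\delta .
$$
By the Weyl expansion in (2.5), the fidelity of a pair of local channels changes by at most $5\delta$ when we replace $\rho^{\otimes r}$ by the product of its marginals. A product input gives a product output, whose fidelity is at most $1/D$. ∎

### 4.2 Proof of Theorem 1.9

We write $PJ$ for $(P\otimes I_C)J$. For all $P$ and $Q$,
$$
\operatorname{tr}(\tilde\rho(P\otimes Q))=N^{-s_B}\operatorname{tr}(J^*PJQ^T).
$$
In particular, $\|J^*J-I\|=o(1)$ by Lemma 2.4.

Given $P$ with $\|P\|\le1$, define $P'$ by $\operatorname{tr}(\tilde\sigma(P\otimes Q))=N^{-s_B}\operatorname{tr}(P'Q^T)$ for all $Q$. Here $Y=\{B\}$ and $W_Y=I$. So by (2.3), $\tilde\sigma$ has a maximally mixed tensor factor on the logical legs outside the wedge, and $P'$ acts only on the legs inside it.

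Theorem 2.3 gives $\|J^*PJ-P'\|_{\rm av}\le N^{-\Delta/2+\varepsilon}$. Taking $\varepsilon=1/4$, we obtain
$$
\begin{aligned}
\|O-O_{\rm in}\|_{\rm av}&\le\|O-P'\|_{\rm av}\\
&\le\|(I-J^*J)O\|_{\rm av}+\|J^*(JO-PJ)\|_{\rm av}+\|J^*PJ-P'\|_{\rm av}\\
&\le\|JO-PJ\|_{\rm av}+o(1).
\end{aligned}
$$

Now suppose that $A$ is nondegenerate. By (2.2), $J=(W_X\otimes I_C)(I\otimes J')$, where $J'$ acts on the logical legs outside the wedge. Both $J$ and $W_X$ are within $o(1)$ of isometries, so $\|J'\|\le1+o(1)$.

Write $O_{\rm in}=O'\otimes I$. Since $O'$ is a normalized partial trace of $O$, we have $\|O'\|\le1$. Take $P=\widehat W_X(O'\otimes I)\widehat W_X^*$. Then $\|PJ-JO_{\rm in}\|=o(1)$, and so $\|PJ-JO\|_{\rm av}\le\|O-O_{\rm in}\|_{\rm av}+o(1)$. ∎

## 5 Bounding the entanglement cost by triway cuts

To control all tensor powers of $\rho$, we bound purities by an operator norm, which is multiplicative. This strategy was used for single random channels in [Mon13, FN15].

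### 5.1 A norm bound for two copies

Define an operator on $\mathcal H_C^{\otimes2}$ by
$$
\tilde K=\operatorname{tr}_{AABB}\big(|\Psi\rangle\langle\Psi|^{\otimes2}\,\mathrm{SWAP}_A\big),
$$
where $\mathrm{SWAP}_A$ exchanges the two copies of $\mathcal H_A$.

**Theorem 5.1.** *For every $\varepsilon>0$, with high probability $\|\tilde K\|\le N^{-\tau-s_C+\varepsilon}$.*

*Proof.* This is the matrix $M$ for $m=2$, with $\pi_A=\{1\bar2,2\bar1\}$, $\pi_B=\{1\bar1,2\bar2\}$, and the pattern of Lemma 3.3 at $C$. That lemma gives $\kappa/2\ge s_C$. By Theorem 3.1, it remains to show that $\sum_{uv}d(\pi_u,\pi_v)\ge\tau$ for every $\pi$.

Every nonempty matching is contained in exactly one of $\pi_A$ and $\pi_B$. Call the corresponding terminal its *type*. For $j=1,2$, let $f_j(v)$ be the type of $\pi_v$ if $|\pi_v|\ge j$, and let $f_j(v)=C$ otherwise. Each $f_j$ defines a triway cut. The following table covers all edges $uv$, up to exchanging $u$ and $v$.

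| Sizes of $\pi_u,\pi_v$ | Relation | $2d(\pi_u,\pi_v)$ | Number of $j$ with $f_j(u)\ne f_j(v)$ |
|---|---|---|---|
| equal | $\pi_u=\pi_v$ | 0 | 0 |
| 0, 1 | any | 1 | 1 |
| 0, 2 | any | 2 | 2 |
| 1, 1 | $\pi_u\ne\pi_v$ | 2 | at most 1 |
| 1, 2 | $\pi_u\subset\pi_v$ | 1 | 1 |
| 1, 2 | $\pi_u\not\subset\pi_v$ | 3 | 2 |
| 2, 2 | $\pi_u\ne\pi_v$ | 2 | 2 |

In every row the third column is at least the fourth. Summing over the edges gives $2\sum_{uv}d(\pi_u,\pi_v)\ge2\tau$. ∎

### 5.2 Proof of Theorem 1.10

Let $\psi=\Psi/\|\Psi\|$ and $K=\tilde K/\|\Psi\|^4$. By Lemma 2.2, the bound of Theorem 5.1 also holds for $K$.

Every pure-state decomposition $\rho^{\otimes r}=\sum_j|\phi_j\rangle\langle\phi_j|$ has the form $|\phi_j\rangle=\langle y_j|\psi^{\otimes r}\rangle$, where $\sum_j|y_j\rangle\langle y_j|$ is the projection onto the support of $\rho_C^{\otimes r}$. Thus $\sum_j\|y_j\|^2\le N^{rs_C}$.

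Put $p_j=\|\phi_j\|^2$. The normalized marginal of $\phi_j$ on $\mathcal H_A^{\otimes r}$ has purity
$$p_j^{-2}\,\langle y_j\otimes y_j|K^{\otimes r}|y_j\otimes y_j\rangle\le p_j^{-2}\|K\|^r\|y_j\|^4.$$
Entropy is at least minus the logarithm of the purity. By Jensen's inequality, the average entanglement entropy is therefore at least
$$
-r\log\|K\|-2\sum_jp_j\log\frac{\|y_j\|^2}{p_j}\ \ge\ -r\log\|K\|-2rs_C\log N\ \ge\ r(\tau-s_C-\varepsilon)\log N .
$$
This proves part 1.

For part 2 we use the monogamy argument of Koashi and Winter [KW04]. The bound is symmetric in $A$ and $B$, so assume that $B$ sends the message $x$. After refining the message, each outcome corresponds to one Kraus operator, which maps into the output system $B'$. Conditioned on $x$, the state of $AB'C$ is pure, where $A$ and $C$ now denote all $r$ copies.

Let $p_x$ be the probability of $x$, let $A'$ be the output of the receiver, and let $F_x$ be the conditional fidelity. Writing $S$ for entropy, data processing gives
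$$
S(A)_x-S(C)_x=S(A)_x-S(AB')_x\ \ge\ S(A')_x-S(A'B')_x .
$$
The last expression is convex in the state. It therefore does not increase when we average over the unitaries $\Theta\otimes\bar\Theta$ with $\Theta$ Haar random. The averaged state has $S(A')=\log D$ and $S(A'B')\le1+2(1-F_x)\log D$. Hence
$$S(A)_x-S(C)_x\ge(2F_x-1)\log D-1.$$

Concavity of entropy gives $\sum_xp_xS(A)_x\le rs_A\log N$. Since $E_F$ is convex and is at most the entropy of either marginal, $\sum_xp_xS(C)_x\ge E_F(\rho_{AC}^{\otimes r})$. By part 1 with $B$ and $C$ exchanged, this is at least $r(\tau-s_B-\varepsilon)\log N$. Averaging the last display over $x$ proves part 2. ∎

### 5.3 Proof of Corollary 1.11

Let $(Z,Z',X_C)$ be a minimum triway cut. Then $e(Z,Z')=E_W$ and $\tau=s_C+E_W$. Theorem 1.10 gives
$$E_F(\rho)\ge E_C(\rho)\ge(E_W-\varepsilon)\log N.$$

For the upper bound, note that $\Psi$ is obtained by applying $W_Z\otimes W_{Z'}\otimes W_{X_C}$ to maximally entangled states on the cut edges. Let $\tilde\rho'$ be the marginal on $AB$ when $W_{X_C}$ is replaced by the identity. As in (2.3), it is a sum of operators $|\phi\rangle\langle\phi|$ with $\phi$ of Schmidt rank at most $N^{E_W}$.

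Corollary 2.5 gives $(1-o(1))\tilde\rho'\preceq\tilde\rho\preceq(1+o(1))\tilde\rho'$. So $\rho$ is a mixture of $\tilde\rho'/\operatorname{tr}\tilde\rho'$, with weight $1-o(1)$, and another state on $\mathcal H_A\otimes\mathcal H_B$. The latter has $E_F=O(\log N)$, so convexity gives $E_F(\rho)\le(E_W+o(1))\log N$. ∎
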